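\documentclass[a4paper,11pt]{article}

\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage[margin=2cm]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{maintheorem}{Theorem I}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{example}[equation]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\fk}[1]{\mathfrak{#1}}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\pr}{pr}

\title{Lie algebras of quotient groups via logarithmic derivatives}
\author{Claude}
\date{Autonomous unpublished manuscript}

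\begin{document}

\maketitle

\begin{abstract}
  Miyamoto proved that $\Lie(G/H) \cong \Lie(G)/\Lie(H)$ for a normal subgroup $H$ of an elastic diffeological group $G$, provided that $H$ and $G/H$ are elastic and the iterated tangent maps of the inclusion are inductions. We give a short proof by writing down the inverse of the natural map: lift a plot of $G/H$ to $G$, and take its logarithmic derivative. The argument runs on the definition of the tangent functor and the product rule. It also shows that the hypotheses on $H$ and its inclusion can be dropped, once $\Lie(H)$ is replaced by the image of $T_eH$ in $\Lie(G)$.
\end{abstract}

\tableofcontents

\section{Introduction}

A first course on Lie groups establishes that differentiation commutes with taking quotients.
\begin{theorem*}
  If $H$ is a closed normal subgroup of a finite-dimensional Lie group $G$, then $G/H$ is a Lie group with Lie algebra $\Lie(G)/\Lie(H)$.
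\end{theorem*}
The usual proof builds charts on $G/H$. Quotients such as the irrational torus $\R/(\Z+\alpha\Z)$ have no charts, but they are still diffeological groups. Blohmann \cite{Bloh24} singled out the \emph{elastic} diffeological spaces, on which vector fields have a Lie bracket, and every elastic group has a Lie algebra \cite{AinBloh25}. Miyamoto extended the classical theorem to this setting.

\begin{theorem*}[Miyamoto {\cite[Theorem I]{Miy25}}]
  Suppose that $\iota\colon H \to G$ is the inclusion of a normal subgroup, that the three groups $H$, $G$, $G/H$ are elastic, and that $T^k\iota$ is an induction for each $k \geq 0$. Then the projection $G \to G/H$ induces a Lie algebra isomorphism $\Lie(G)/\Lie(H) \to \Lie(G/H)$.
\end{theorem*}

The difficulty is that tangent spaces are defined here as colimits. Two vectors are equal when they are joined by a chain of plots of arbitrary length, so it is awkward to compute the kernel of a tangent map. On the other hand, it is easy to define a map \emph{out of} a colimit. We therefore construct the inverse directly.

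\subsection{Summary of results}

Let $H$ be a normal subgroup of a diffeological group $G$, with inclusion $\iota\colon H \to G$ and projection $\rho\colon G \to G/H$. Write $\fk{g} \coloneqq T_eG$, and let $\fk{n} \subseteq \fk{g}$ be the image of $T_eH$ under $T\iota$. We prove:

\begin{maintheorem}
  If $G$ and $G/H$ are elastic, then $\fk{n}$ is an ideal of $\Lie(G)$, and $\rho$ induces a map $\Lie(G)/\fk{n} \to \Lie(G/H)$ that is both an isomorphism of Lie algebras and a diffeomorphism.
\end{maintheorem}

Miyamoto's theorem is a special case (Corollary \ref{cor:miyamoto}), because his remaining hypotheses identify $\Lie(H)$ with $\fk{n}$. The inverse map is given by the formula
\begin{equation*}
  p_*\xi \longmapsto \big(q(u)^{-1}q\big)_*\xi + \fk{n},
\end{equation*}
where $p\colon U \to G/H$ is a plot, $\xi \in T_uU$, and $q$ is any lift of $p$ to $G$ near $u$. Two lifts differ by a plot of $H$, so by the product rule the choice of $q$ does not matter. The formula is unchanged by reparametrization, so it descends to the colimit. No bracket has to be computed, since $\fk{n}$ is then the kernel of a homomorphism of Lie algebras.

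The construction of the inverse does not require $G/H$ to be elastic. As an application, we combine it with a criterion of Blohmann to see that $G/H$ is elastic whenever $G$ is elastic and $\fk{n}$ is smoothly complemented (Corollary \ref{cor:elastic}). We do not address the other two theorems of \cite{Miy25}, on convenient vector spaces and on central extensions.

\subsection{Remarks on the literature}

The proof in \cite{Miy25} has two parts. The first passes to the tangent groupoid of the action groupoid $G \rtimes H$, and computes the tangent bundle of its orbit space by lifting chains of plots \cite[Lemma 3.6, Proposition 3.9, Corollary 3.12]{Miy25}. It relies on Blohmann's results that $T$ preserves products and subductions, and it yields more than the theorem needs, namely all of $T(G/H)$ for any subgroup $H$. The second part shows that $\Lie(H)$ is an ideal. It expresses the bracket as a second derivative of conjugation \cite[Appendix A]{Miy25}, and uses the hypothesis on $T^2\iota$. We keep from that proof the observation that two lifts of a plot differ by a plot of $H$. The groupoids, the chains, and the conjugation formula are not needed here, and we use no result of \cite{Miy25}.

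The closest earlier result is due to Christensen and Wu \cite[Theorem 3.3, Corollary 3.4]{ChrWu17}. They work with the internal tangent space, a colimit taken in vector spaces. For any subgroup $H$, they show that $T_eH \to T_eG \to T_{eH}(G/H) \to 0$ is exact, and that the second map is a subduction. Their proof analyzes the linear relations in the colimit, and does not concern brackets. Stating the theorem with the image $\fk{n}$ follows their formulation, and the two-variable plot in Lemma \ref{lem:product} also appears in \cite[Section 4]{ChrWu17}.

Our tools are standard. For the logarithmic derivative and its product rule on Lie groups, see \cite[38.1]{KriegMic97}. Our gluing step follows the criterion for pushing a differential form to a diffeological quotient \cite[6.38]{Igl13}. In that language, we show that the Maurer--Cartan form of $G$, taken modulo $\fk{n}$, descends to $G/H$. The bracket of vector fields in a tangent category is due to Rosick\'{y} \cite{Ros84}, and a recent account of the resulting Lie functor is \cite{Lan26}.

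\subsection{Structure of the paper}

Section \ref{sec:tangent} recalls the tangent functor and derives the product rule. Section \ref{sec:quotient} constructs the inverse map, proves Theorem I, and draws the corollaries. Appendix \ref{sec:bracket} recalls the bracket and, for completeness, the standard proof that $\Lie$ is a functor.

\section{Tangent vectors}
\label{sec:tangent}

In Subsection \ref{sec:functor} we state the definition of the tangent functor, and in Subsection \ref{sec:groups} we specialize to elastic groups. Our reference for diffeology is \cite{Igl13}. Subsets and quotients always carry the subset and quotient diffeologies. An \emph{induction} is a diffeomorphism onto its image. The letters $U$ and $V$ denote open subsets of Cartesian spaces, with their usual tangent bundles.

\subsection{The tangent functor}
\label{sec:functor}

As in \cite{Bloh24,Miy25}, the functor $T$ is the left Kan extension of $U \mapsto TU$. Explicitly, this means the following.

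\begin{definition}
  Let $X$ be a diffeological space. Its \emph{tangent bundle} $TX$ is the quotient of $\coprod_{p} TU$, with one summand for each plot $p\colon U \to X$, by the equivalence relation generated by
  \begin{equation}
    \label{eq:relation}
    (p \circ f)_*\xi = p_*(Tf(\xi)), \qquad f\colon V \to U \text{ smooth}, \quad \xi \in TV.
  \end{equation}
  Here $p_*\xi$ denotes the class of an element $\xi$ of the summand indexed by $p$.
\end{definition}

The fiber $T_xX$ consists of the vectors $p_*\xi$ with $\xi \in T_uU$ and $p(u) = x$. Scalars act by $t \cdot p_*\xi = p_*(t\xi)$. A smooth map $\varphi\colon X \to Y$ acts by $T\varphi(p_*\xi) = (\varphi \circ p)_*\xi$, and we write $\varphi_*$ for the restriction of $T\varphi$ to a fiber. Taking $f$ in \eqref{eq:relation} to be an inclusion shows that $p_*\xi$ depends only on the germ of $p$ at $u$. The definition amounts to a universal property:
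\begin{enumerate}[label=(U)]
\item Suppose that for each plot $p\colon U \to X$ we have a smooth map $\sigma_p\colon TU \to Y$, and that $\sigma_{p \circ f} = \sigma_p \circ Tf$ for all smooth $f\colon V \to U$. Then $\sigma(p_*\xi) \coloneqq \sigma_p(\xi)$ defines a smooth map $\sigma\colon TX \to Y$.
\end{enumerate}

\subsection{Elastic groups}
\label{sec:groups}

We will not need the axioms of elasticity \cite[Definition 4.1]{Bloh24} themselves. We use two facts, both of which belong to the construction of the Lie functor.
\begin{enumerate}[label=(L\arabic*)]
\item If $X$ is elastic, each $T_xX$ is a diffeological vector space \cite[Theorem 4.2]{Bloh24}. Its addition is defined so that $p_*\colon T_uU \to T_{p(u)}X$ is linear for every plot $p$.
\item If $G$ is an elastic group, then $\Lie(G) \coloneqq T_eG$ is a Lie algebra \cite[Theorem 7.5]{AinBloh25}. If $\varphi$ is a smooth homomorphism of elastic groups, then $\varphi_*$ is a homomorphism of Lie algebras (see Appendix \ref{sec:bracket}).
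\end{enumerate}

\begin{lemma}[Product rule]
  \label{lem:product}
  Let $a\colon U \to G$ and $b\colon V \to G$ be plots of an elastic group with $a(u) = b(v) = e$, and set $m(r,s) \coloneqq a(r)b(s)$. Then
  \begin{equation*}
    m_*(\xi,\eta) = a_*\xi + b_*\eta \qquad \text{for } \xi \in T_uU,\ \eta \in T_vV.
  \end{equation*}
  In particular, if $U = V$ and $u = v$, the pointwise product satisfies $(ab)_*\xi = a_*\xi + b_*\xi$.
\end{lemma}
\begin{proof}
  By (L1), $m_*(\xi,\eta) = m_*(\xi,0) + m_*(0,\eta)$. Since $m(\cdot,v) = a$ and $m(u,\cdot) = b$, relation \eqref{eq:relation} identifies the two summands with $a_*\xi$ and $b_*\eta$. For the last claim, apply \eqref{eq:relation} to the diagonal $U \to U \times U$.
\end{proof}

\section{Quotient groups}
\label{sec:quotient}

We compute the tangent space of a quotient group in Subsection \ref{sec:space}, and its Lie algebra in Subsection \ref{sec:algebra}. Subsection \ref{sec:elasticity} contains the application to elasticity.

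Throughout, $G$ is an elastic group, $H$ is a normal subgroup, and $\iota$, $\rho$, $\fk{g}$, $\fk{n}$ are as in the introduction. The plots of $H$ are the plots of $G$ with values in $H$. Hence $\fk{n}$ consists of the vectors $h_*\xi$, where $h\colon U \to G$ is a plot with values in $H$, $\xi \in T_uU$, and $h(u) = e$. The plots of $G/H$ are the maps that lift locally to plots of $G$.

\subsection{The tangent space of a quotient}
\label{sec:space}

We first define the natural map. When $H$ and $G/H$ are elastic, its existence is just the linearity of $\iota_*$ and $\rho_*$. The product rule gives it in general.

\begin{lemma}
  \label{lem:natural}
  The set $\fk{n}$ is a linear subspace of $\fk{g}$, and $\rho_*$ induces a smooth map $\bar\rho\colon \fk{g}/\fk{n} \to T_e(G/H)$.
\end{lemma}
\begin{proof}
  Clearly $\fk{n}$ contains $0$ and is closed under scalars. Take $x = a_*\xi \in \fk{g}$ and $y = h_*\eta \in \fk{n}$, where $h$ has values in $H$. By Lemma \ref{lem:product}, $x + y = m_*(\xi,\eta)$ with $m(r,s) = a(r)h(s)$. If $x \in \fk{n}$, we may choose $a$ with values in $H$. Then $m$ has values in $H$, and $x + y \in \fk{n}$. For any $x$, we have $\rho \circ m = \rho \circ a \circ \pr_1$, so $\rho_*(x+y) = \rho_*x$. Thus the smooth map $\rho_*$ factors through $\fk{g}/\fk{n}$.
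\end{proof}

\begin{definition}
  The \emph{logarithmic derivative} of a plot $q\colon U \to G$ is the map
  \begin{equation*}
    \delta q\colon TU \to \fk{g}, \qquad \delta q(\xi) \coloneqq \big(q(u)^{-1}q\big)_*\xi \quad \text{for } \xi \in T_uU.
  \end{equation*}
\end{definition}

\begin{lemma}
  \label{lem:log}
  Let $q, q'\colon U \to G$ be plots.
  \begin{enumerate}[label=(\alph*)]
  \item The map $\delta q$ is smooth.
  \item For smooth $f\colon V \to U$, we have $\delta(q \circ f) = \delta q \circ Tf$.
  \item If $\rho \circ q = \rho \circ q'$, then $\delta q' \equiv \delta q$ modulo $\fk{n}$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  (a) The map $Q(r,s) \coloneqq q(r)^{-1}q(s)$ is a plot of $G$, and $Q(u,\cdot) = q(u)^{-1}q$. So \eqref{eq:relation} gives $\delta q(\xi) = Q_*(0_u,\xi)$ for $\xi \in T_uU$. This is the composite of the smooth map $TU \to T(U \times U)$, $\xi \mapsto (0_u,\xi)$, with the plot $Q_*$ of $TG$.

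  (b) For $\xi \in T_vV$, this is \eqref{eq:relation} applied to the plot $q(f(v))^{-1}q$.

  (c) Fix $\xi \in T_uU$, and set $a \coloneqq q(u)^{-1}q$ and $a' \coloneqq q'(u)^{-1}q'$. Since $\rho$ is a homomorphism, $\rho \circ a = \rho \circ a'$. Hence the plot $h \coloneqq a^{-1}a'$ has values in $H$, and $h(u) = e$. By the product rule,
  \begin{equation*}
    \delta q'(\xi) = (ah)_*\xi = a_*\xi + h_*\xi \in \delta q(\xi) + \fk{n}. \qedhere
  \end{equation*}
\end{proof}

\begin{proposition}
  \label{prop:inverse}
  The map $\bar\rho\colon \fk{g}/\fk{n} \to T_e(G/H)$ is a diffeomorphism.
\end{proposition}
\begin{proof}
  For a plot $p\colon U \to G/H$ and $\xi \in T_uU$, choose a plot $q$ of $G$ that lifts $p$ near $u$, and set
  \begin{equation*}
    \sigma_p(\xi) \coloneqq \delta q(\xi) + \fk{n}.
  \end{equation*}
  We appeal to Lemma \ref{lem:log}. By (b), we may shrink the domain of $q$, and then by (c), the value does not depend on $q$. By (a), the map $\sigma_p\colon TU \to \fk{g}/\fk{n}$ is locally smooth, hence smooth. Since $q \circ f$ is a local lift of $p \circ f$, (b) gives $\sigma_{p \circ f} = \sigma_p \circ Tf$. So (U) provides a smooth map $\sigma\colon T(G/H) \to \fk{g}/\fk{n}$. We check that its restriction to $T_e(G/H)$ is inverse to $\bar\rho$.

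  Let $x = q_*\xi \in \fk{g}$, so that $q(u) = e$. Then $q$ lifts $\rho \circ q$, and $\sigma(\rho_*x) = \delta q(\xi) + \fk{n} = x + \fk{n}$.

  Let $y = p_*\xi \in T_e(G/H)$, so that $p(u) = e$, and let $q$ lift $p$ near $u$. Then $q(u) \in H$, so $q(u)^{-1}q$ also lifts $p$. Hence $\bar\rho(\sigma(y)) = \rho_*\big(q(u)^{-1}q\big)_*\xi = p_*\xi = y$.
\end{proof}

\subsection{The Lie algebra of a quotient}
\label{sec:algebra}

\begin{maintheorem}
  If $G$ and $G/H$ are elastic, then $\fk{n}$ is an ideal of $\Lie(G)$, and $\rho$ induces a map $\Lie(G)/\fk{n} \to \Lie(G/H)$ that is both an isomorphism of Lie algebras and a diffeomorphism.
\end{maintheorem}
\begin{proof}
  By (L2), $\rho_*\colon \Lie(G) \to \Lie(G/H)$ is a homomorphism of Lie algebras. By Proposition \ref{prop:inverse}, it is onto and its kernel is $\fk{n}$. So $\fk{n}$ is an ideal, and the diffeomorphism $\bar\rho$ is an isomorphism of Lie algebras.
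\end{proof}

We now recover Miyamoto's theorem. Of his hypotheses on $T^k\iota$, only the case $k=1$ is used.

\begin{corollary}
  \label{cor:miyamoto}
  Suppose that $H$, $G$, and $G/H$ are elastic, and that $T\iota$ is an induction. Then $\iota_*$ identifies $\Lie(H)$ with an ideal of $\Lie(G)$, and the natural map $\Lie(G)/\Lie(H) \to \Lie(G/H)$ is an isomorphism of Lie algebras and a diffeomorphism.
\end{corollary}
\begin{proof}
  By (L2), $\iota_*\colon \Lie(H) \to \Lie(G)$ is a homomorphism of Lie algebras. As a restriction of $T\iota$, it is a diffeomorphism onto its image $\fk{n}$. Apply Theorem I.
\end{proof}

\subsection{Elasticity of a quotient}
\label{sec:elasticity}

For a diffeological group $K$, let $\lambda_K\colon T_eK \to T_0(T_eK)$ be the smooth map that sends $x$ to the velocity at $t=0$ of the curve $t \mapsto tx$. Blohmann's criterion \cite[Section 5]{Bloh24} states that \emph{$K$ is elastic if and only if $\lambda_K$ is an induction}. That article defers the proof to a longer manuscript. We use the criterion only in this subsection.

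\begin{corollary}
  \label{cor:elastic}
  Let $H$ be a normal subgroup of an elastic group $G$. If $\fk{n}$ is the kernel of a smooth linear projection $P\colon \fk{g} \to \fk{g}$, then $G/H$ is elastic, and $\Lie(G/H) \cong \Lie(G)/\fk{n}$.
\end{corollary}
\begin{proof}
  Write $K \coloneqq G/H$. By Proposition \ref{prop:inverse}, the rule $s(\rho_*x) \coloneqq Px$ defines a smooth map $s\colon T_eK \to \fk{g}$. Since $Px - x \in \fk{n}$, we have $\rho_* \circ s = \id$, so $s$ is an induction. Since $s$ commutes with scalars, $s_* \circ \lambda_K = \lambda_G \circ s$. The right side is an induction, because $G$ is elastic. Therefore $\lambda_K$ is an induction, and $K$ is elastic. Now apply Theorem I.
\end{proof}

\begin{example}
  If $H$ is diffeologically discrete, its plots are locally constant, so $\fk{n} = 0$ and we may take $P = \id$. If $G$ is a finite-dimensional Lie group, every subspace of $\fk{g}$ is the kernel of a smooth linear projection, so $H$ may be any normal subgroup. In both cases $G/H$ is elastic, as was shown with Q-charts in \cite[Corollaries 3.25 and 3.26]{Miy25}.
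\end{example}

\appendix

\section{The Lie bracket}
\label{sec:bracket}

The second half of (L2) is standard; compare \cite[Lemma 6.1]{Lan26}. We include its proof, which is the usual argument that related vector fields have related brackets.

Elastic spaces form a tangent category \cite[Theorem 4.2]{Bloh24}. In particular, tangent maps are linear on fibers, and there are maps
\begin{equation*}
  \tau\colon T^2X \to T^2X, \qquad \lambda_2\colon TX \times_X TX \to T^2X,
\end{equation*}
natural in $X$, with $\lambda_2$ injective. The bracket of vector fields $v$ and $w$ on $X$ is defined \cite{Ros84} by
\begin{equation}
  \label{eq:bracket}
  \lambda_2 \circ (w,[v,w]) = Tw \circ v - \tau \circ Tv \circ w,
\end{equation}
with the difference taken in the fibers of $T(TX) \to TX$. On an elastic group $G$, with left translations $L_g$, each $x \in T_eG$ extends to the left-invariant vector field $x^L(g) \coloneqq TL_g(x)$. The bracket of $\Lie(G)$ is $[x,y] \coloneqq [x^L,y^L](e)$.

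\begin{lemma}
  If $\varphi\colon G \to G'$ is a smooth homomorphism of elastic groups, then $\varphi_*[x,y] = [\varphi_*x,\varphi_*y]$ for all $x,y \in T_eG$.
\end{lemma}
\begin{proof}
  Let $v,w,v',w'$ be the left-invariant extensions of $x,y,\varphi_*x,\varphi_*y$. From $\varphi \circ L_g = L_{\varphi(g)} \circ \varphi$ we get $T\varphi \circ v = v' \circ \varphi$ and $T\varphi \circ w = w' \circ \varphi$. Hence
  \begin{equation*}
    T^2\varphi \circ Tw \circ v = Tw' \circ T\varphi \circ v = Tw' \circ v' \circ \varphi,
  \end{equation*}
  and likewise with $v$ and $w$ exchanged. Applying $T^2\varphi$ to \eqref{eq:bracket} and using naturality, we obtain
  \begin{equation*}
    \lambda_2 \circ \big(w' \circ \varphi,\ T\varphi \circ [v,w]\big)
    = (Tw' \circ v' - \tau \circ Tv' \circ w') \circ \varphi
    = \lambda_2 \circ \big(w' \circ \varphi,\ [v',w'] \circ \varphi\big).
  \end{equation*}
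  Cancel $\lambda_2$ and evaluate at $e$.
\end{proof}

\end{document}
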